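\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Id}{\mathbf{1}}

\title{Splicing positroid varieties by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorsky and Scroggin that freezing one column of the rectangles seed splits the open positroid variety $\Pi_{k,n}^{\circ}$, up to cluster quasi-isomorphism, into two smaller ones. In suitable coordinates their map is multiplication by a triangular matrix, and the theorem follows from one identity between leading principal minors.
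\end{abstract}

\maketitle

\section{Introduction}

In this note, we give a short proof of the splicing theorem of Gorsky and Scroggin \cite{GS}. Fix $k\ge 2$, put $m=n-k$, and represent points of $\Gr(k,n)$ by $k\times n$ matrices $V=(v_1,\ldots,v_n)$ with maximal minors $\Delta_I$. The {\bf open positroid variety} $\Pi_{k,n}^{\circ}$ \cite{KLS} is the locus where $\Delta_I\neq 0$ for every cyclic interval $I$ of size $k$. Scott \cite{S} gave it a {\bf cluster structure}, whose rectangles seed consists of the minors with column sets
$$
I(b,i)=\{b,\ldots,b+i-1\}\cup\{m+i+1,\ldots,n\}.
$$

The following construction from \cite{GS} is motivated by the multiplication in the Khovanov--Rozansky homology of torus links. For $1\le a\le n-k$, let $U_a\subset \Pi_{k,n}^{\circ}$ be the open set where $\Delta_{I(a,i)}\neq 0$ for $1\le i\le k-1$. On $U_a$ we have the decompositions
$$
\C^k=\langle v_a,\ldots,v_{a+i-1}\rangle\oplus\langle v_{m+i+1},\ldots,v_n\rangle,
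$$
so for $1\le i\le k-2$ there is a unique vector
\begin{equation}
\label{eq: u}
u_i\in \bigl(v_{a+i}+\langle v_a,\ldots,v_{a+i-1}\rangle\bigr)\cap\langle v_{m+i+1},\ldots,v_n\rangle.
\end{equation}
The {\bf splicing map} $\Phi_a$ sends $V$ to the pair
$$
V_1=(v_a,\ldots,v_n),\qquad V_2=(v_1,\ldots,v_a,u_1,\ldots,u_{k-2},v_n).
$$
It commutes with row operations, because \eqref{eq: u} does.

\begin{theorem}[\cite{GS}]
\label{thm: main}
Let $1\le a\le n-k$.

a) The splicing map is an isomorphism $\Phi_a:U_a\to\Pi_{k,n-a+1}^{\circ}\times \Pi_{k,a+k-1}^{\circ}$.

b) Freezing the variables $\Delta_{I(a,i)}$, $1\le i\le k-1$, in the rectangles seed gives a cluster structure on $U_a$.

c) For this structure and the product structure on the target, $\Phi_a$ is a cluster quasi-isomorphism.
\end{theorem}

Our proof starts by making the last $k$ columns of each of $V,V_1,V_2$ the identity matrix $\Id$. The cluster variables then become leading principal minors of blocks of $k$ consecutive columns, and the inverse of $\Phi_a$ becomes
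$$
\bigl(V_1,\ (Y\mid \Id)\bigr)\longmapsto (LY\mid V_1),
$$
where $L$ is the lower triangular Gauss factor of the first $k$ columns of $V_1$. Multiplication by $L$ rescales a leading principal minor by a factor that depends only on its size. These factors are nonzero, which gives (a), and they cancel in the exchange ratios, which gives (b) and (c).

Let us compare this with earlier work. The proof in \cite{GS} expands the $u_i$ by Cramer's rule and derives two identities in the exterior algebra. It then checks four kinds of frozen minors, constructs an inverse by matching representatives, and computes the exchange ratios at four kinds of vertices. Our Lemma \ref{lem: key} is a normalized form of the comparison of minors in \cite[Section 4]{GS}. We obtain it from one matrix product, and in a range that makes the other steps unnecessary. It holds for arbitrary $Y$, so it treats $\Phi_a$ and its inverse together. It also holds just outside the quiver of $V_2$, so boundary vertices need no separate calculation.

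Gorsky, Kim, Scroggin and Simental extended the theorem to skew shaped positroids in \cite{GKSS1}, using braid varieties, the triangularity of the $u_i$ with respect to the $v_i$, and separate calculations of interior and boundary exchange ratios. In \cite{GKSS2} they proved an analogue for double Bott--Samelson varieties, and Mizuno \cite{M} used weaves to treat another family of splicing maps. Two ideas that we use come from this literature. The basis $v_a,u_1,\ldots,u_{k-2},v_n$ is described by a pair of transverse flags in \cite{GS,GKSS1}, and this is the geometric form of the Gauss decomposition. Gauss decompositions and principal minors are standard tools for double Bott--Samelson varieties \cite{SW}, and are applied to splicing in \cite{GKSS2}. Here we apply them directly to $V$, so that no translation to braids is needed.

Section \ref{sec: background} fixes coordinates and states the two results on cluster algebras that we quote, due to Fraser and to Scott. We prove part (a) in Section \ref{sec: construction} and parts (b,c) in Section \ref{sec: cluster}. Section \ref{sec: braids} treats the variant of $\Phi_a$ for braid varieties.

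\section{Background}
\label{sec: background}

\subsection{Grassmannians and open positroids}

Write $\delta_i(M)$ for the determinant of the upper left $i\times i$ block of a $k\times k$ matrix $M$, with $\delta_0=1$. We need two facts from linear algebra. First, if $L$ is lower triangular and $R$ is upper triangular, then the upper left block of $LMR$ is the product of the three upper left blocks, so
\begin{equation}
\label{eq: mult}
\delta_i(LMR)=\delta_i(L)\,\delta_i(M)\,\delta_i(R).
\end{equation}
Second, a matrix $M$ with all $\delta_i(M)\neq 0$ has a unique {\bf Gauss decomposition} $M=LR$ with $L$ lower triangular, $R$ upper triangular and
\begin{equation}
\label{eq: diagonal}
R_{11}=\cdots=R_{k-1,k-1}=L_{kk}=1.
\end{equation}
This is the usual decomposition with unitriangular $R$, except that the last pivot has been moved from $L$ to $R$. The entries of $L$ and $L^{-1}$ are regular functions of such $M$.

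Call a $k\times n$ matrix $V$ {\bf normalized} if its last $k$ columns are the standard basis $e_1,\ldots,e_k$. Its {\bf windows} are the square matrices $W_b(V)=(v_b,\ldots,v_{b+k-1})$. For $1\le b\le m+1$ and $0\le i\le k$, put
$$
x_{b,i}(V):=\Delta_{I(b,i)}(V)=\det(v_b,\ldots,v_{b+i-1},e_{i+1},\ldots,e_k)=\delta_i(W_b(V)).
$$
In particular,
\begin{equation}
\label{eq: ones}
x_{b,0}=x_{m+1,i}=1.
\end{equation}
The cyclic intervals are the sets $I(b,k)$ and $I(1,i)$. Hence each point of $\Pi_{k,n}^{\circ}$ has a unique normalized representative, and we identify $\Pi_{k,n}^{\circ}$ with the variety of normalized matrices satisfying
\begin{equation}
\label{eq: positroid}
x_{1,i}\neq 0\quad (1\le i<k),\qquad x_{b,k}\neq 0\quad (1\le b\le m).
\end{equation}

\subsection{Cluster algebras}

For a seed $\Sigma$ in the function field of an affine variety $Z$, let $\CA(\Sigma)$ be the $\C$-algebra generated by the variables of all seeds obtained from $\Sigma$ by mutations, together with the inverses of the frozen variables. The seed gives a cluster structure on $Z$ if $\CA(\Sigma)=\C[Z]$. Mutations in the two parts of a disjoint union of seeds do not interact, so $\CA(\Sigma_1\sqcup\Sigma_2)=\CA(\Sigma_1)\otimes\CA(\Sigma_2)$. This defines the product cluster structure.

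The {\bf exchange ratio} $\widehat{y}$ at a mutable vertex is the product of the variables at the sources of its incoming arrows, divided by the product of the variables at the targets of its outgoing arrows.

\begin{definition}[\cite{F,FSB}]
\label{def: quasi}
Two seeds in the same field, with the same mutable vertices, are {\bf quasi-equivalent}, written $\Sigma\sim\Sigma'$, if:
\begin{itemize}
\item their frozen variables generate the same multiplicative group $\mathbf{P}$;
\item at each mutable vertex, the ratio of their variables lies in $\mathbf{P}$;
\item at each mutable vertex, their exchange ratios are equal.
\end{itemize}
An isomorphism of varieties with cluster structures is a {\bf cluster quasi-isomorphism} if some seed of the target pulls back to a seed quasi-equivalent to a seed of the source.
\end{definition}

\begin{theorem}[{\cite[Section 2]{F}, see also \cite[Section 2]{FSB}}]
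\label{thm: fraser}
Mutating two quasi-equivalent seeds at the same vertex gives quasi-equivalent seeds. Consequently, $\Sigma\sim\Sigma'$ implies $\CA(\Sigma)=\CA(\Sigma')$.
\end{theorem}

\subsection{Cluster structures on open positroids}

The {\bf rectangles seed} $\Sigma_{k,n}$ has the variable $x_{b,i}$ at the vertex $(b,i)$, for $1\le b\le m$ and $1\le i\le k$. The vertices with $b=1$ or $i=k$ are frozen. Arrows go from $(b,i)$ to each of $(b-1,i)$, $(b,i+1)$ and $(b+1,i-1)$ that is a vertex; arrows between frozen vertices play no role. By \eqref{eq: ones}, a missing neighbor may be counted with the value $1$. So at \emph{every} mutable vertex we have
\begin{equation}
\label{eq: y}
\widehat{y}_{b,i}=\frac{x_{b,i-1}}{x_{b+1,i-1}}\cdot\frac{x_{b+1,i}}{x_{b-1,i}}\cdot\frac{x_{b-1,i+1}}{x_{b,i+1}}.
\end{equation}

\begin{theorem}[{\cite{S}, see also \cite[Section 6.7]{FWZ}}]
\label{thm: scott}
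We have $\CA(\Sigma_{k,n})=\C[\Pi_{k,n}^{\circ}]$.
\end{theorem}

This includes the trivial cases $m=0$ and $m=1$, where $\Pi_{k,n}^{\circ}$ is a point or a torus and no vertex is mutable.

\begin{remark}
\label{rem: cone}
The references state Theorem \ref{thm: scott} for the affine cone $\widehat{\Pi}_{k,n}^{\circ}=\C^*\times\Pi_{k,n}^{\circ}$, where $\C^*$ has the coordinate $t=\Delta_{m+1,\ldots,n}$. Their seed $\widehat{\Sigma}_{k,n}$ has variables $\Delta_{I(b,i)}=tx_{b,i}$ and one more frozen variable $t$, with an arrow to $(m,1)$. Each mutable vertex then has equally many incoming and outgoing arrows (two if $i=1$ or $b=m$, and three otherwise), so $t$ cancels from the exchange ratios. Thus
\begin{equation}
\label{eq: cone}
\widehat{\Sigma}_{k,n}\sim\{t\}\sqcup\Sigma_{k,n},
\end{equation}
where $\{t\}$ is an isolated frozen vertex. By Theorem \ref{thm: fraser}, the statement for the cone reads $\CA(\Sigma_{k,n})[t^{\pm1}]=\C[\Pi_{k,n}^{\circ}][t^{\pm1}]$, which is equivalent to the one above.
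\end{remark}

\section{Construction}
\label{sec: construction}

Fix $1\le a\le m$ and a normalized matrix $V_1=(v_a,\ldots,v_n)\in\Pi_{k,n-a+1}^{\circ}$. By \eqref{eq: positroid}, its first window has a Gauss decomposition
$$
(v_a,\ldots,v_{a+k-1})=LR,
$$
and $L^{\pm1}$ depends regularly on $V_1$. By \eqref{eq: mult} and \eqref{eq: diagonal},
\begin{equation}
\label{eq: c}
c_i:=\delta_i(L)=x_{1,\min(i,k-1)}(V_1)\neq 0\qquad (0\le i\le k).
\end{equation}

\begin{lemma}
\label{lem: L}
We have $L=(v_a,u_1,\ldots,u_{k-2},v_n)$.
\end{lemma}

\begin{proof}
Let $0\le i\le k-2$. Since $L$ is lower triangular, its $(i+1)$-st column lies in $\langle e_{i+1},\ldots,e_k\rangle=\langle v_{m+i+1},\ldots,v_n\rangle$. Since $L=(v_a,\ldots,v_{a+k-1})R^{-1}$, the same column lies in $v_{a+i}+\langle v_a,\ldots,v_{a+i-1}\rangle$. So it equals $v_a$ for $i=0$, and $u_i$ for $i>0$ by \eqref{eq: u}. The last column is $e_k=v_n$ because $L_{kk}=1$.
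\end{proof}

\begin{lemma}
\label{lem: key}
Let $Y$ be any $k\times(a-1)$ matrix, and put $V=(LY\mid V_1)$ and $\widetilde{V}_2=(Y\mid\Id)$. For $0\le i\le k$ we have
\begin{align}
x_{b,i}(V)&=x_{b-a+1,i}(V_1) &&\text{if } a\le b\le m+1,\label{eq: first}\\
x_{b,i}(V)&=c_i\,x_{b,i}(\widetilde{V}_2) &&\text{if } 1\le b\le a\text{ and }(b,i)\neq(a,k).\label{eq: second}
\end{align}
\end{lemma}

\begin{proof}
For $b\ge a$ we have $W_b(V)=W_{b-a+1}(V_1)$, which gives \eqref{eq: first}.

For $b\le a$, compare the $b$-th windows of $V=(LY\mid LR\mid\cdots)$ and $L\widetilde{V}_2=(LY\mid L)$. They begin with the same columns of $LY$, and end with the first $j=\max(0,b+k-a)$ columns of $LR$ and of $L$, respectively. Since $R$ is upper triangular,
$$
W_b(V)=L\cdot W_b(\widetilde{V}_2)\cdot\begin{pmatrix}\Id_{k-j}&0\\0&R_j\end{pmatrix},
$$
where $R_j$ is the upper left $j\times j$ block of $R$. The first $i$ diagonal entries of the last factor equal $1$ unless $i=j=k$, that is, unless $(b,i)=(a,k)$. Now apply \eqref{eq: mult}.
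\end{proof}

\begin{theorem}
\label{thm: iso}
The map $\Phi_a$ is an isomorphism from $U_a$ to $\Pi_{k,n-a+1}^{\circ}\times\Pi_{k,a+k-1}^{\circ}$, with inverse $\bigl(V_1,(Y\mid\Id)\bigr)\mapsto(LY\mid V_1)$.
\end{theorem}

\begin{proof}
A normalized matrix $V=(X\mid V_1)$ lies in $U_a$ exactly when it satisfies both of the following:
\begin{itemize}
\item[(i)] $x_{a,i}(V)\neq 0$ for $1\le i<k$, and $x_{b,k}(V)\neq 0$ for $a\le b\le m$;
\item[(ii)] $x_{1,i}(V)\neq 0$ for $1\le i<k$, and $x_{b,k}(V)\neq 0$ for $1\le b<a$.
\end{itemize}
By \eqref{eq: positroid}, condition (i) says that $V_1\in\Pi_{k,n-a+1}^{\circ}$. When it holds, $Y=L^{-1}X$ is a regular change of variables with regular inverse $X=LY$. By \eqref{eq: second} and \eqref{eq: positroid}, condition (ii) then says that $\widetilde{V}_2=(Y\mid\Id)\in\Pi_{k,a+k-1}^{\circ}$. So $V\mapsto(V_1,\widetilde{V}_2)$ is an isomorphism onto the product. It equals $\Phi_a$, since $V_2=(X\mid L)=L\widetilde{V}_2$ by Lemma \ref{lem: L}.
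\end{proof}

\section{Cluster algebra interpretation}
\label{sec: cluster}

We compare two seeds in $\C(U_a)$. The first, $\Sigma$, is $\Sigma_{k,n}$ with the vertices $(a,i)$ frozen. The second, $\Sigma'$, is the pullback of $\Sigma_{k,n-a+1}\sqcup\Sigma_{k,a+k-1}$ along $\Phi_a$. After we add $a-1$ to the first index of each vertex of $\Sigma_{k,n-a+1}$, the two seeds have the same vertices. In both, $(b,i)$ is frozen exactly when $b\in\{1,a\}$ or $i=k$. By Lemma \ref{lem: key} and \eqref{eq: c}, the variables of $\Sigma'$ are
\begin{equation}
\label{eq: variables}
x'_{b,i}=\begin{cases}x_{b,i}&\text{if } b\ge a,\\ x_{b,i}/c_i&\text{if } b<a,\end{cases}
\qquad\text{where } c_i=x_{a,\min(i,k-1)}.
\end{equation}

\begin{example}
Take $k=3$, $n=8$ and $a=3$, the running example of \cite{GS}. With the frozen variables boxed, $\Sigma'$ consists of
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{ccc|cc}
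x_{5,1}&x_{4,1}&\boxed{x_{3,1}}&x_{2,1}/x_{3,1}&\boxed{x_{1,1}/x_{3,1}}\\
x_{5,2}&x_{4,2}&\boxed{x_{3,2}}&x_{2,2}/x_{3,2}&\boxed{x_{1,2}/x_{3,2}}\\
\boxed{x_{5,3}}&\boxed{x_{4,3}}&\boxed{x_{3,3}}&\boxed{x_{2,3}/x_{3,2}}&\boxed{x_{1,3}/x_{3,2}}
\end{array}
$$
No arrow of $\Sigma'$ crosses the vertical line, and the denominators make up for the arrows of $\Sigma$ that do. For instance,
$$
\widehat{y}\,'_{2,1}=\frac{x'_{1,2}}{x'_{1,1}x'_{2,2}}=\frac{x_{3,1}x_{1,2}}{x_{1,1}x_{2,2}}=\widehat{y}_{2,1}.
$$
\end{example}

The next result gives parts (b) and (c) of Theorem \ref{thm: main}.

\begin{theorem}
\label{thm: quasi}
We have $\Sigma\sim\Sigma'$ and $\CA(\Sigma)=\C[U_a]$.
\end{theorem}

\begin{proof}
Each of $c_1,\ldots,c_k$ is a frozen variable of both seeds, so \eqref{eq: variables} gives the first two conditions of Definition \ref{def: quasi}.

For the third, let $(b,i)$ be mutable, so that $b\neq a$ and $i<k$. If $b>a$, then \eqref{eq: first} applies to all six terms of \eqref{eq: y}, and $\widehat{y}_{b,i}(V)=\widehat{y}_{b-a+1,i}(V_1)$. If $b<a$, then all six terms have first index at most $a$, and none is $x_{a,k}$. So \eqref{eq: second} applies to them, and
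$$
\widehat{y}_{b,i}(V)=\frac{c_{i-1}}{c_{i-1}}\cdot\frac{c_i}{c_i}\cdot\frac{c_{i+1}}{c_{i+1}}\cdot\widehat{y}_{b,i}(\widetilde{V}_2)=\widehat{y}_{b,i}(\widetilde{V}_2).
$$
Hence $\Sigma\sim\Sigma'$. Theorems \ref{thm: fraser}, \ref{thm: scott} and \ref{thm: iso}, in this order, now give
\[
\CA(\Sigma)=\CA(\Sigma')=\Phi_a^*\,\C[\Pi_{k,n-a+1}^{\circ}\times\Pi_{k,a+k-1}^{\circ}]=\C[U_a].\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Section 4]{GS} the result is also stated for the cone, as a quasi-isomorphism $\widehat{U}_a\to\widehat{\Pi}_{k,n-a+1}^{\circ}\times\Pi_{k,a+k-1}^{\circ}$. This form follows at once. Since $V$ and $V_1$ have the same last $k$ columns, the map is $\mathrm{id}_{\C^*}\times\Phi_a$. Let $\widehat{\Sigma}$ be $\widehat{\Sigma}_{k,n}$ with the vertices $(a,i)$ frozen. Freezing the same vertices in two seeds preserves quasi-equivalence, so \eqref{eq: cone} and Theorem \ref{thm: quasi} give
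$$
\widehat{\Sigma}\sim\{t\}\sqcup\Sigma\sim\{t\}\sqcup\Sigma'\sim(\mathrm{id}\times\Phi_a)^*\bigl(\widehat{\Sigma}_{k,n-a+1}\sqcup\Sigma_{k,a+k-1}\bigr).
$$
In particular, $\CA(\widehat{\Sigma})=\C[U_a][t^{\pm1}]=\C[\widehat{U}_a]$.
\end{remark}

\section{Relation to braid varieties}
\label{sec: braids}

Let $\Pi_{k,n}^{\circ,1}\subset\Pi_{k,n}^{\circ}$ be the subvariety where $x_{b,k}=1$ for all $b$. It is a braid variety, and its seed is $\Sigma_{k,n}$ with the vertices $(b,k)$ deleted; see \cite[Section 5]{GS}. The following variant of Theorem \ref{thm: main} is stated there. It corresponds to leaving the last pivot in $L$.

\begin{theorem}
For normalized $V$, let $\overline{V}_2$ be $V_2$ with its last column divided by $x_{a,k-1}(V)$. Then $V\mapsto(V_1,\overline{V}_2)$ is a cluster quasi-isomorphism from $U_a\cap\Pi_{k,n}^{\circ,1}$ to $\Pi_{k,n-a+1}^{\circ,1}\times\Pi_{k,a+k-1}^{\circ,1}$.
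\end{theorem}

\begin{proof}
For $V_1\in\Pi_{k,n-a+1}^{\circ,1}$, write $(v_a,\ldots,v_{a+k-1})=\overline{L}\,\overline{R}$ with $\overline{L}$ lower triangular and $\overline{R}$ upper unitriangular. Then $\overline{L}$ is $L$ with its last column rescaled. Since $\det\overline{L}=1$ and $\det L=x_{a,k-1}$, we get $\overline{V}_2=(X\mid\overline{L})$ for $V=(X\mid V_1)$. Lemma \ref{lem: key} holds for $\overline{L}$ with the same proof and the same $c_0,\ldots,c_{k-1}$, but with $c_k=1$. So for $b<a$ the equation $x_{b,k}=1$ holds for $V$ if and only if it holds for $(\overline{L}^{-1}X\mid\Id)$. The proofs of Theorems \ref{thm: iso} and \ref{thm: quasi} now apply with the conditions $x_{b,k}\neq0$ replaced by $x_{b,k}=1$.
\end{proof}

\end{document}
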